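\documentclass[prd,a4paper,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}
\title{Exact reconstruction of the potential between two transverse gluons from lattice QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The potential between two transverse constituent gluons has so far been extracted from the lattice QCD scalar glueball only numerically, with transversality imitated by a centrifugal term $\langle\bm L^2\rangle=2$. We solve this inverse problem with the exact transverse projectors. Although the projected interaction is nonlocal, the potential obeys a first-order differential equation. We prove that a regular decreasing Bethe-Salpeter amplitude determines exactly one potential, whatever the gluon mass, and we give it by a quadrature. For massless gluons and the exponential amplitude used in earlier extractions, the potential is confining. From 0.15 to 1.15~fm it stays within 0.2~GeV of the standard funnel with no constant added. The subtracted constant, formerly $0.45$~GeV and attributed to instantons, becomes $-0.06\pm0.05$~GeV. We also invert the more recent Gaussian amplitude computed in Coulomb gauge, which leads to a much deeper well.
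\end{abstract}

\maketitle

\section{Introduction}

The glueball spectrum of pure gauge QCD is well established on the lattice~\cite{lattice}. Its lightest $C=+$ states have the quantum numbers of two helicity-1 gluons, and a spinless Salpeter Hamiltonian with a funnel potential accounts for their masses~\cite{gluheli} (see Ref.~\cite{review} for a review). The potential is an input of such models. Since glueball wave functions are also computed on the lattice~\cite{forcrand,loan,liang}, one can try to deduce it instead.

Buisseret and Semay did so for spin-1 gluons~\cite{glue2}, and Buisseret then considered transverse ones~\cite{buis}. He found a potential compatible with the funnel of Ref.~\cite{gluheli}, including a downward shift of $0.45$~GeV that was tentatively ascribed to instantons. To our knowledge this is still the only extraction for transverse gluons. It involves two approximations. First, the mixture of $S$ and $D$ waves imposed by transversality is replaced by a single wave with $\langle\bm L^2\rangle=2$. Second, the lattice amplitude is used as the radial function of that wave, although it is a spin trace and contains the normalization factors of the gluon field.

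The direct problem is better understood. Exact transverse kinematics is used in Coulomb gauge models~\cite{szcz} and in the helicity calculation of Chevalier and Mathieu~\cite{cheval}. These works show that it splits the scalar and pseudoscalar glueballs without any instanton term. Instanton forces are still being investigated in constituent models~\cite{shuryak}. In all these studies the interaction is assumed. As for the inverse problem, Lucha and Sch\"oberl have solved it analytically for fermionic Salpeter equations, by bringing them to a form in which the potential multiplies the wave function~\cite{lucha}. The potential then follows from a division, as in Refs.~\cite{glue2,buis}. For the scalar glueball the potential stands between two nonlocal projectors, so that neither its existence nor its uniqueness is evident. We prove both and obtain it explicitly, without the two approximations above.

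The lattice input is collected in Sec.~\ref{latti}. In Sec.~\ref{hami} the eigenequation is turned into a differential equation for the potential, which is solved in Sec.~\ref{inverse}. The solution is evaluated and compared with the funnel in Sec.~\ref{results}, and Sec.~\ref{conclu} contains our conclusions. Two calculations are left to appendices.

\section{Input from lattice QCD}\label{latti}

The data are the mass $M$ of the scalar glueball and its equal-time Bethe-Salpeter amplitude
\begin{equation}\label{bs}
R(r)\propto\langle0|A^c_i(\bm x+\bm r)\,A^c_i(\bm x)|0^{++}\rangle ,
\end{equation}
which is usually fitted by
\begin{equation}\label{fit}
R(r)=\exp\left[-(\mu r)^B\right].
\end{equation}
Loan and Ying~\cite{loan} take $B=1$ and find
\begin{equation}\label{dataL}
M=1.680\pm0.046~{\rm GeV},\qquad 1/\mu=0.29\pm0.02~{\rm fm},
\end{equation}
that is $\mu=0.679\pm0.047$~GeV. The fit of their points used in Ref.~\cite{buis} amounts to $B=1.028\pm0.132$ and $\mu=0.60\pm0.03$~GeV. Their operators are built from plaquettes. That they measure the amplitude~(\ref{bs}) is an assumption of Refs.~\cite{glue2,buis}, which we keep.

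Liang \textit{et al.}~\cite{liang} later evaluated the matrix element~(\ref{bs}) directly in Coulomb gauge. Their finer lattice gives
\begin{equation}\label{dataG}
M=1.52(2)(8)~{\rm GeV},\qquad 1/\mu=0.154(8)~{\rm fm},\qquad B=2.1(4).
\end{equation}
The two determinations disagree, and we will treat both.

Our general results do not rely on the form~(\ref{fit}). We call $R$ \textit{admissible} if it is bounded, strictly decreasing and smooth for $r>0$, if it falls off with its derivatives faster than any power, and if $\bm\nabla R$ is square integrable. The function~(\ref{fit}) is admissible for all $B>0$.

\section{Hamiltonian with exact transversality}\label{hami}

In the rest frame, two transverse gluons are described by a tensor $\psi_{ij}(\bm p)$ that is orthogonal to $\bm p$ in both indices. Let $t_{ij}=\delta_{ij}-\hat p_i\hat p_j$, and let $\Pi=t\otimes t$ be the projector on such tensors. With a central, spin-independent potential, the Hamiltonian is
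\begin{equation}\label{ham}
H=2\omega+\Pi\,V(r)\,\Pi,\qquad\omega=\sqrt{\bm p^2+m^2}.
\end{equation}
The model of Ref.~\cite{buis} has $m=0$, but any $m\geq0$ is allowed until Sec.~\ref{results}.

The scalar state is $\psi_{ij}=t_{ij}\,\phi(p)$. If $c=\hat{\bm p}\cdot\hat{\bm k}$, the Fourier transform $\tilde V(\bm p-\bm k)$ is multiplied in this channel by
\begin{equation}\label{kernel}
\tfrac12\,t_{ij}(\bm p)\,t_{ij}(\bm k)=\tfrac12(1+c^2)=\tfrac23P_0(c)+\tfrac13P_2(c).
\end{equation}
These are the $^1S_0$ and $^5D_0$ weights of Ref.~\cite{gluheli}. Setting $\langle\bm L^2\rangle=2$ replaces the factor~(\ref{kernel}) by $P_1(c)=c$, which is the exact factor for the state $\epsilon_{ijk}\hat p_k\phi(p)$. The Hamiltonian inverted in Ref.~\cite{buis} is therefore that of the \textit{pseudoscalar} glueball. It misses the term $(1-c)^2/2$.

Each field in Eq.~(\ref{bs}) annihilates a gluon with a factor $(2\omega)^{-1/2}$. The Fourier transform of $R$ is thus proportional to $\psi_{ii}/2\omega=\phi/\omega$. The configuration space counterparts of $\phi$ and $2\omega\phi$ are consequently
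\begin{equation}\label{ST}
S=\omega R,\qquad T=2\omega S=2(m^2-\nabla^2)R .
\end{equation}
In configuration space $\psi_{ij}=\delta_{ij}S-\partial_i\partial_j\Phi$ with $\nabla^2\Phi=S$, that is
\begin{equation}\label{psi}
\psi_{ij}=a(r)\,\hat r_i\hat r_j+w(r)\,(\delta_{ij}-\hat r_i\hat r_j),
\end{equation}
\begin{equation}\label{aw}
a=\frac{2}{r^3}\int_0^r s^2S(s)\,ds,\qquad w=S-\frac a2 .
\end{equation}
Differentiating these definitions gives
\begin{equation}\label{ident}
(r^2a)'=2rw,\qquad rS'=(rw)'-a .
\end{equation}

Put $U=V-M$. The eigenequation reads $\Pi(2\omega+U)\psi=0$. To remove the projector, we contract it with
\begin{equation}
\varphi_{ij}=\frac{\beta}{r^2}\,\hat r_i\hat r_j+\frac{\beta'}{2r}\,(\delta_{ij}-\hat r_i\hat r_j),
\end{equation}
where $\beta(r)$ is any smooth function with compact support in $r>0$. This tensor is divergenceless, so $\Pi\varphi=\varphi$, and its trace is $(r\beta)'/r^2$. Since $2\omega\psi_{ij}$ equals $\delta_{ij}T$ up to a gradient, we obtain
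\begin{equation}\label{weak}
\int_0^\infty\left[(r\beta)'\,T+U\,(a\beta+rw\beta')\right]dr=0 .
\end{equation}
In other words, in the sense of distributions on $r>0$,
\begin{equation}\label{main}
(r\,w\,U)'-a\,U=-r\,T' .
\end{equation}
All the coefficients of this equation are known from $R$.

No information has been lost. Suppose that Eq.~(\ref{main}) holds and that $(2\omega+U)\psi$ is square integrable. Its projection is a scalar state, with some radial function $Z$ in place of $S$. Equation~(\ref{weak}) says that $\int(r\beta)'Z\,dr=0$ for all $\beta$. Hence $Z$ is constant, and it vanishes because it is square integrable. We therefore take Eq.~(\ref{main}) as the statement of the inverse problem.

\section{Solution of the inverse problem}\label{inverse}

A first-order equation normally leaves a free constant, which would make the potential ambiguous. This does not happen here, because $w$ must change sign. Our main result is the following.

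\textit{For every admissible $R$, every $M$ and every $m\geq0$, Eq.~(\ref{main}) has exactly one solution that is locally integrable on $r>0$. Let $I$ be a maximal interval on which $w\neq0$. Let $r_*$ be its right end if $w>0$, and its left end if $w<0$. Then $0<r_*<\infty$, and on $I$}
\begin{equation}\label{sol}
V(r)=M+\frac{1}{r\,w(r)}\int_r^{r_*}s\,T'(s)\,E(r,s)\,ds,\qquad
E(r,s)=\exp\left[-\int_r^s\frac{a(t)\,dt}{t\,w(t)}\right].
\end{equation}

We first show that $a>0$. The kinetic operator has the representation~\cite{lieb}
\begin{equation}\label{levy}
S(\bm x)=mR(\bm x)+{\rm P}\!\int\nu(|\bm x-\bm y|)\left[R(\bm x)-R(\bm y)\right]d^3y ,
\end{equation}
where $\nu(r)=m^2K_2(mr)/(2\pi^2r^2)$ is positive and reduces to $1/(\pi^2r^4)$ for $m=0$. For admissible $R$, the function $S$ is square integrable, smooth for $r>0$, and $O(r^{-4})$ at infinity. Let us integrate Eq.~(\ref{levy}) over a ball. The pairs of points that both lie inside cancel by antisymmetry, and
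\begin{equation}
2\pi r^3a(r)=m\int_{|\bm x|<r}R\,d^3x+\iint_{|\bm x|<r<|\bm y|}\nu(|\bm x-\bm y|)\left[R(\bm x)-R(\bm y)\right]d^3x\,d^3y .
\end{equation}
This is positive because $R$ decreases. Moreover, $r^2a$ tends to zero at the origin, by the Cauchy-Schwarz inequality, and at infinity, because $S$ is integrable. Since $(r^2a)'=2rw$, an interval with $w>0$ cannot extend to infinity, and an interval with $w<0$ cannot extend to the origin. Thus $r_*$ is always a finite, positive zero of $w$.

To prove uniqueness, put $y=rwU$ and $q=a/(rw)$. By Eq.~(\ref{main}), $y$ is absolutely continuous, and on $I$
\begin{equation}\label{yeq}
y'=q\,y-rT' .
\end{equation}
For the difference of two solutions $y'=qy$, so $|y|$ does not decrease when $r$ moves toward $r_*$. But $|w|\leq C|r-r_*|$ near that point. Hence $U=y/(rw)$ is integrable there only if $y=0$ on $I$. This applies to every $I$, and $y$ also vanishes where $w$ does. Then $aU=y'=0$, and the two solutions coincide.

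It remains to prove existence. Formula~(\ref{sol}) solves Eq.~(\ref{yeq}) on each $I$. For $s$ between $r$ and $r_*$ one has $E=\exp(-|\int_r^sq\,dt|)$. Therefore $E\leq1$, and the integral of $|q(r)|E(r,s)$ over $r$ is at most 1. As $a|U|=|q\,y|$, an exchange of integrations gives
\begin{equation}\label{L1}
\int_Ja\,|U|\,dr\leq\int_Jr\,|T'|\,dr
\end{equation}
for every subinterval $J$ of $I$ that ends at $r_*$. These bounds can be summed over the intervals, so $U$ and $y'$ are locally integrable. The function $y$ clearly tends to zero at $r_*$. If the other end of $I$ is also a zero of $w$, then $\int q\,dt$ diverges there, so that $E\to0$ and again $y\to0$. The pieces thus join into an absolutely continuous function, and no delta function arises in Eq.~(\ref{main}). Should the zeros of $w$ fill a set of positive measure, one puts $U=rT'/a$ on that set. This completes the proof.

The solution has a second form, which provides error bounds. Consider an interval on which $S'<0$ and on which $w$ vanishes only at $r_*$, passing from positive to negative values. By Eq.~(\ref{ident}), Eq.~(\ref{main}) becomes $wU'+S'U=-T'$, or
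\begin{equation}\label{lamF}
U-\lambda U'=F,\qquad\lambda=-\frac{w}{S'},\qquad F=-\frac{T'}{S'} .
\end{equation}
Its only bounded solution is
\begin{equation}\label{mean}
U(r)=\int_r^{r_*}F(s)\,\exp\left[-\int_r^s\frac{dt}{\lambda(t)}\right]\frac{ds}{\lambda(s)} .
\end{equation}
The weight that multiplies $F$ is positive, and its integral is 1 because $\int dt/\lambda$ diverges at $r_*$. So $U(r)$ is a mean value of $F$ between $r$ and $r_*$. In particular, the absolute height of the potential is known without any integration:
\begin{equation}\label{height}
V(r_*)=M-\frac{T'(r_*)}{S'(r_*)} .
\end{equation}
Now let $U_0$ be any smooth trial function. The difference $U-U_0$ obeys Eq.~(\ref{lamF}) with $F$ replaced by a residual $\epsilon$, and so
\begin{equation}\label{bound}
\min\epsilon\leq U(r)-U_0(r)\leq\max\epsilon,\qquad\epsilon=F-U_0+\lambda U_0' ,
\end{equation}
where the extrema are taken between $r$ and $r_*$.

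\section{Explicit results}\label{results}

We now set $m=0$ and $x=\mu r$, and use units where $\mu=1$ for the auxiliary functions, so that $V=M+\mu\,U(x)$. The numbers below are evaluations of the displayed formulas with tabulated special functions~\cite{abra}.

\subsection{Exponential amplitude}

For $B=1$ one has $xR=(4/\pi)\int_0^\infty p\,(1+p^2)^{-2}\sin px\,dp$. Inserting a factor $p$ and integrating by parts gives $xS=(2/\pi)(xf)'$, where
\begin{equation}\label{fdef}
f(x)=\int_0^\infty\frac{\sin px}{1+p^2}\,dp=\tfrac12\left[e^xE_1(x)+e^{-x}{\rm Ei}(x)\right].
\end{equation}
This function satisfies $f+f'=e^xE_1$ and $f''=f-1/x$. Hence $\int_0^xsf\,ds=xf'-f+x$, and Eq.~(\ref{aw}) yields
\begin{align}
w&=\frac{2N}{\pi x^3},& N&=(x^3+x)f'-f+x,\label{Ndef}\\
S'&=\frac{2n}{\pi x^2},& n&=xf'+(x^2-1)f-x.\label{ndef}
\end{align}
Since $T=2(2/x-1)e^{-x}$, we obtain
\begin{equation}\label{lamFexp}
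\lambda=-\frac{N}{x\,n},\qquad F=\frac{\pi\,(2+2x-x^2)\,e^{-x}}{n} .
\end{equation}
It is proved in Appendix~\ref{signs} that $w$ has a single zero, located at $x_*=1.908$, and that $S'<0$ for $0<x\leq4$. Equation~(\ref{height}) gives $V(r_*)=M-1.260\,\mu$.

To evaluate the potential elsewhere, we apply the bounds~(\ref{bound}) to
\begin{equation}\label{trial}
U_0=-\frac{1.062}{x}+1.624\ln x-1.338-0.4\,x+0.0947\,x^2 .
\end{equation}
The residual is listed in Table~\ref{tab}. Reading its extrema from that table, we estimate that $M+\mu U_0$ represents the exact potential to about $0.01$~GeV for $0.5\leq x\leq4$.

The approximation of Ref.~\cite{buis} can be put in closed form as well. A gradient turns an $S$ wave into a $P$ wave and commutes with $\omega$. Since $R=-R'$, the $P$-wave operator $\omega$ maps $R$ to $-S'$. The potential of Ref.~\cite{buis} for $B=1$ is thus
\begin{equation}\label{V1}
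V_1=M+\frac{4\mu}{\pi}\,\frac{n\,e^x}{x^2} .
\end{equation}
For the same reason, both calculations have the same momentum wave function $\phi\propto p/(1+p^2)^2$. The difference between $V$ and $V_1$ comes entirely from the angular factor~(\ref{kernel}).

\begin{table}[t]
\caption{Inversion of the exponential amplitude. The dimensionless functions $\lambda$, $F$ and $\epsilon$ follow from Eqs.~(\ref{bound}), (\ref{lamFexp}) and (\ref{trial}). The last three columns are in GeV, for the central values~(\ref{dataL}). They give the exact potential $V$, the funnel~(\ref{funnel}) with the parameters~(\ref{params}) and $D=0$, and the potential~(\ref{V1}) obtained with $\langle\bm L^2\rangle=2$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{rrrrrrrr}
$x$ & $r$ (fm) & $\lambda$ & $F$ & $\epsilon$ & $V$ & $V_f$ & $V_1$\\
\hline
0.50 & 0.15 & $0.2619$ & $-6.654$ & $-0.007$ & $-1.56$ & $-1.53$ & $-2.81$\\
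0.75 & 0.22 & $0.2631$ & $-4.466$ & $0.000$ & $-0.68$ & $-0.76$ & $-1.50$\\
1.00 & 0.29 & $0.2403$ & $-3.301$ & $-0.001$ & $-0.16$ & $-0.30$ & $-0.79$\\
1.25 & 0.36 & $0.1989$ & $-2.540$ & $-0.001$ & $0.20$ & $0.03$ & $-0.33$\\
1.50 & 0.44 & $0.1399$ & $-1.976$ & $0.000$ & $0.47$ & $0.31$ & $0.00$\\
2.00 & 0.58 & $-0.0405$ & $-1.117$ & $0.005$ & $0.89$ & $0.77$ & $0.46$\\
2.50 & 0.73 & $-0.3453$ & $-0.368$ & $0.006$ & $1.22$ & $1.16$ & $0.79$\\
3.00 & 0.87 & $-0.8959$ & $0.486$ & $0.000$ & $1.51$ & $1.53$ & $1.06$\\
3.50 & 1.02 & $-2.0789$ & $1.833$ & $-0.012$ & $1.78$ & $1.88$ & $1.29$\\
4.00 & 1.16 & $-5.9985$ & $5.552$ & $0.011$ & $2.06$ & $2.22$ & $1.50$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Comparison with the funnel potential}

The funnel of Refs.~\cite{gluheli,buis} is
\begin{equation}\label{funnel}
V_f={\cal C}\sigma r-\frac{3\alpha_S}{r}-D,
\end{equation}
\begin{equation}\label{params}
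{\cal C}=9/4,\qquad\sigma=0.185~{\rm GeV}^2,\qquad\alpha_S=0.45,
\end{equation}
with $D=0.45$~GeV. Table~\ref{tab} shows that the exact potential follows this funnel with $D=0$. The two differ by less than $0.2$~GeV over a range in which $V$ rises by $3.6$~GeV. (With $\mu=0.60$~GeV the same agreement holds from 0.16 to 0.8~fm, beyond which $V$ is lower.) The table also shows where the constant came from: between 0.44 and 1.02~fm, the error $V-V_1$ of the centrifugal approximation is $0.42$--$0.50$~GeV.

The comparison can be made analytically. The following averages in the state~(\ref{psi}) are computed in Appendix~\ref{aver}:
\begin{equation}\label{moments}
\langle2\omega\rangle=\frac{32\mu}{3\pi},\qquad\left\langle\frac1r\right\rangle=\frac{16\mu}{\pi^2},\qquad\langle r\rangle=\frac{14\zeta(3)-4}{\pi^2\mu} .
\end{equation}
The exact potential satisfies $\langle V\rangle=M-\langle2\omega\rangle$. Fixing $D$ by the condition $\langle V_f\rangle=\langle V\rangle$, with the parameters~(\ref{params}), we find
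\begin{equation}\label{Dres}
D=1.207\,\mu+\frac{0.541~{\rm GeV}^2}{\mu}-M=-0.06\pm0.05~{\rm GeV}.
\end{equation}
The error is essentially that on $M$. Indeed, $D$ varies by about $0.02$~GeV for $0.57\leq\mu\leq0.73$~GeV. By Eq.~(\ref{dB}), a change $\delta B=0.132$ moves it by about $0.01$~GeV at first order.

Conversely, one can put $D=0$ and compute the two other parameters. Since $\Pi$ commutes with dilations, the virial theorem $\langle rV'\rangle=\langle2\omega\rangle$ holds. The funnels that share both $\langle V\rangle$ and $\langle rV'\rangle$ with the exact potential are then given by
\begin{equation}\label{match}
{\cal C}\sigma=\frac{\pi^2\mu\,(M+D)}{28\zeta(3)-8},\qquad\alpha_S=\frac{2\pi}{9}-\frac{\pi^2(M+D)}{96\,\mu} .
\end{equation}
For $D=0$ and ${\cal C}=9/4$, the data~(\ref{dataL}) lead to
\begin{equation}\label{sigal}
\sigma=0.195(14)(22)~{\rm GeV}^2,\qquad\alpha_S=0.444(19)(29).
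\end{equation}
The first error comes from $M$ and $\mu$, taken as independent, and the second is the first-order effect of $\delta B=0.132$. With $\mu=0.60$~GeV the central values are $0.172$~GeV$^2$ and $0.410$. The values~(\ref{params}), chosen in Ref.~\cite{gluheli} to describe the whole $C=+$ spectrum, are thus recovered from the mass and size of a single state.

\subsection{Short and long distances}

For $x\to0$, Eq.~(\ref{fdef}) gives $a\simeq w\simeq(8/3\pi)\ln(1/x)$, while $x^2T'\to-4$. Put $s=x\tau$ in Eq.~(\ref{sol}). Then $E\to1/\tau$, and $E\leq\tau^{-\eta}$, where $\eta>0$ is a lower bound of $a/w$ on $(0,x_*)$. By dominated convergence $xwU\to-4\int_1^\infty\tau^{-2}d\tau$, that is
\begin{equation}\label{short}
V(r)\simeq-\frac{3\pi}{2\,r\ln(1/\mu r)}\qquad(r\to0).
\end{equation}
This is a Coulomb attraction whose coupling decreases logarithmically.

For $x\to\infty$, $f=x^{-1}+2x^{-3}+\dots$, so that $w\simeq-16/(\pi x^4)$ and $a/w=-1+O(x^{-2})$. Beyond $x_*$ we can therefore write $E(x,s)=g(s)/g(x)$, where $g$ is positive, increasing, and $g(x)\simeq x$ at infinity. It follows that
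\begin{equation}\label{long}
U\simeq\frac{\pi x^2}{16}\int_{x_*}^\infty s\,T'(s)\,g(s)\,ds\qquad(x\to\infty).
\end{equation}
Now $T'$ changes sign only once, from negative to positive, at $s_0=1+\sqrt3$. The integral thus exceeds $g(s_0)$ times
\begin{equation}
\int_{x_*}^\infty sT'ds=2(x_*-1)e^{-x_*}-4E_1(x_*)=0.047>0,
\end{equation}
and the potential is confining. Equations~(\ref{short}) and (\ref{long}) also show that $(2\omega+U)\psi$ is square integrable, so that $H\psi=M\psi$ holds in the strict sense. These limiting forms reflect the fit~(\ref{fit}) outside the range of the data, and should not be read as predictions of QCD.

For $m>0$ the behavior is different. Then $S$, $S'$ and $T'$ decay exponentially, whereas $w\propto-r^{-3}$ because $\int s^2S\,ds=m\int s^2R\,ds>0$. The equation $U'=-(S'U+T')/w$ has integrable coefficients, and $V$ tends to a finite limit. This proves for transverse gluons the saturation seen numerically for massive spin-1 gluons~\cite{glue2}. The same argument applies at $m=0$ if the field normalization is ignored and $S$ is identified with $R$, since $T'=O(r^{-5})$ in that case. The factor $\omega$ in Eq.~(\ref{ST}) is therefore needed to obtain confinement.

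\subsection{Gaussian amplitude}

For $B=2$ one has $xS=-d''/\sqrt\pi$, where $d(x)=\frac12\int_0^\infty e^{-p^2/4}\sin px\,dp$ is Dawson's integral. Using $d'=1-2xd$, we find
\begin{align}
\sqrt\pi\,w&=2+x^{-2}-(4x+x^{-3})\,d,\nonumber\\
\sqrt\pi\,S'&=2x^{-1}-4x+2(4x^2-4-x^{-2})\,d,\\
T'&=(16x^3-40x)\,e^{-x^2}.\nonumber
\end{align}
The function $w$ becomes negative at $x_*\approx1.17$, where $F\approx-4.3$. The trial function $U_0=-6.063+1.154\,x^2+0.0905\,x^4$ has $|\epsilon|<0.01$ at $x=0.5,0.75,\dots,1.5$, which indicates a nearly harmonic well in that range.

With $M$ and $\mu$ from Eq.~(\ref{dataG}) and $B$ fixed at 2, Eq.~(\ref{height}) gives $V=-4.0\pm0.3$~GeV at $r_*=0.18$~fm. The funnel~(\ref{params}) is equal there to $-1.1$~GeV for $D=0$, and to $-1.5$~GeV for $D=0.45$~GeV. Taken at face value, this amplitude is compatible with neither. It was however computed with lattice spacings comparable to the size of the state~\cite{liang}.

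\section{Conclusions}\label{conclu}

We have solved the inverse problem for two transverse gluons in the scalar channel, without averaging the angular momentum and without a mesh. Each admissible amplitude determines one central potential, given by Eq.~(\ref{sol}). No boundary condition has to be supplied, because the tangential component of the wave function has a node at which regularity fixes the solution. We have not proved that the given state is the lowest one of the reconstructed Hamiltonian. But if some potential has it as its ground state, that potential is~(\ref{sol}).

For the data used in Ref.~\cite{buis}, the exact potential is close to the standard funnel with no additive constant, and the parameters of that funnel follow from the closed formulas~(\ref{match}). The shift of $0.45$~GeV is accounted for by the use of the pseudoscalar kernel in the scalar channel. It is therefore not evidence for an instanton-induced force, although such a force is not excluded.

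This physical conclusion depends on the Hamiltonian~(\ref{ham}), on the free-field normalization~(\ref{ST}), and above all on the lattice input, since the amplitudes of Refs.~\cite{loan} and~\cite{liang} lead to very different potentials. A Coulomb gauge calculation on finer lattices could decide between them, and Eq.~(\ref{sol}) would convert its result directly into a potential.

\appendix

\section{Signs of $w$ and $S'$}\label{signs}

We take $B=1$ and put $h=f+f'=\int_0^\infty e^{-t}(x+t)^{-1}dt$, together with
\begin{equation}
Q_2=x^2-x-1,\qquad Q_3=x^3+x+1,\qquad Q_4=x^4+2x^2+4 .
\end{equation}
Both $N$ and $n$ vanish at the origin.

From $N'=3x^2f'+(x^3+x)f-x^2$ one gets, with $\rho=(x^3-x^2+4x)/Q_4$,
\begin{equation}
\left(\frac{Ne^x}{Q_3}\right)'=\frac{x^2e^xQ_4}{Q_3^2}\,(h-\rho),\qquad
\left[e^{-x}(h-\rho)\right]'=\frac{8(x^2-2)\,Q_3\,e^{-x}}{x\,Q_4^2} .
\end{equation}
The function $e^{-x}(h-\rho)$ decreases from $+\infty$ and then increases to 0, so it changes sign exactly once. Hence $Ne^x/Q_3$ first rises from 0 and then decreases for all larger $x$. As $N(1.9)=0.0052$ and $N(2)=-0.062$, $w$ has exactly one zero, which lies between these two points.

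Similarly, $n'=x^2f'+3xf-2$ gives $(ne^x/Q_2)'=e^xW/Q_2^2$, where
\begin{align}
W&=n'Q_2+n(Q_2-Q_2')=(x^4-4x^2)h-x^3+x^2+2x+2\nonumber\\
&=\int_0^\infty e^{-t}\,t(t^2-4)\,\frac{t}{x+t}\,dt .
\end{align}
The factor $t/(x+t)$ increases with $t$, and $t^2-4$ changes sign at $t=2$. Therefore
\begin{equation}
W\geq\frac{2}{x+2}\int_0^\infty e^{-t}\,t(t^2-4)\,dt=\frac{4}{x+2}>0 .
\end{equation}
Thus $ne^x/Q_2$ increases on each side of the positive root $x_0$ of $Q_2$. For $x<x_0$ it is positive and $Q_2<0$, so $n<0$. At $x_0$, $n=-W/Q_2'<0$. Finally $n(4)=-0.062$, so $n<0$ on $(x_0,4]$ as well.

\section{Mean values}\label{aver}

Let $\hat f(z)=\int_0^\infty x^{z-1}f\,dx$ denote the Mellin transform. Equation~(\ref{fdef}) gives $\hat f=\frac\pi2\Gamma(z)\tan(\pi z/2)$. With $\hat R=\Gamma(z)$, Eqs.~(\ref{ST}) and (\ref{aw}) become
\begin{gather}
\hat S=(z-2)\cot\frac{\pi z}{2}\,\hat R(z-1),\qquad\hat T=-2(z-2)(z-3)\hat R(z-2),\nonumber\\
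\hat a=\frac{2}{3-z}\,\hat S,\qquad\hat w=\frac{2-z}{3-z}\,\hat S .\label{mellin}
\end{gather}
The radial probability density is proportional to $x^2(a^2+2w^2)$, whose integral is $2\int x^2S^2dx=2\int x^2R'^2dx=1/2$. Also $\langle2\omega\rangle=4\int x^2ST\,dx$. With $\theta=\pi\tau/2$, Parseval's formula gives
\begin{align}
\langle2\omega\rangle&=2\int_{-\infty}^\infty\frac{1+\tau^2}{\cosh^2\theta}\,d\tau=\frac{32}{3\pi},\label{I0}\\
\langle x^{-1}\rangle&=\int_{-\infty}^\infty\left[\tau+\frac{3}{\tau(4+\tau^2)}\right]\frac{\sinh\theta}{\cosh^3\theta}\,d\tau,\label{I1}\\
\langle x\rangle&=\int_{-\infty}^\infty\left[\tau^3+\frac{\tau^3}{1+\tau^2}\right]\frac{\cosh\theta}{\sinh^3\theta}\,d\tau .\label{I2}
\end{align}

The odd function $G(\tau)=\sinh\theta/\cosh^3\theta$ has period $2i$ and principal part $-8\pi^{-3}(\tau-i)^{-3}$ at $\tau=i$. It satisfies $\int\tau G\,d\tau=4/\pi^2$. Shifting the contour by one period gives $\int G\,[\tau^{-1}-(\tau\pm2i)^{-1}]\,d\tau=16/\pi^2$. After a decomposition in partial fractions, Eq.~(\ref{I1}) is thus equal to $(4+\frac34\times16)/\pi^2=16/\pi^2$.

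In Eq.~(\ref{I2}) the first term gives $8/\pi^2$ after an integration by parts. In the second, the hyperbolic factor is $-G(\tau+i)$, which vanishes at $\tau=i$. We move the contour to ${\rm Im}\,\tau=2j+1$ and let $j\to\infty$. The integral on the displaced line tends to $-4/\pi^2$, and the poles at $\tau=2ik$ contribute
\begin{equation}
\frac{8}{\pi^2}\sum_{k\geq1}\left[\frac{1}{(2k-1)^3}+\frac{1}{(2k+1)^3}\right]=\frac{14\zeta(3)-8}{\pi^2} .
\end{equation}
The three contributions add up to the value given in Eq.~(\ref{moments}).

The operators relating $S$, $T$, $a$ and $w$ to $R$ are homogeneous under dilations. Equation~(\ref{mellin}) therefore holds for any $B$, with $\hat R=\Gamma(1+z/B)/z$. Each integrand is then multiplied by
\begin{equation}
\frac{2^{1/B}}{B\,\Gamma(2+1/B)}\left|\frac{\Gamma(1+\xi/B)}{\Gamma(1+\xi)}\right|^2,
\end{equation}
where $\xi=i\tau$ in Eqs.~(\ref{I0}) and (\ref{I1}), and $\xi=1+i\tau$ in Eq.~(\ref{I2}). Differentiating at $B=1$ and applying the trapezoidal rule with step $1/2$, we obtain the slopes used in the error estimates:
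\begin{equation}\label{dB}
\partial_B\langle2\omega\rangle\approx1.25,\qquad\partial_B\langle x^{-1}\rangle\approx0.12,\qquad\partial_B\langle x\rangle\approx-1.10 .
\end{equation}

\end{document}
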